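\documentclass[11pt,a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}

\title{Anderson localization on one-dimensional long-range percolation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove Anderson localization for the adjacency operator and the
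Laplacian of long-range percolation on $\Z$ with all nearest-neighbour edges
present. The graph is the only source of randomness. If finitely many edges
pass over the origin, then almost surely the spectrum is pure point, there is a
basis of exponentially decaying eigenfunctions, and dynamical localization
holds away from finitely many energies. This covers connection probabilities
of order $|x-y|^{-s}$ for every $s>2$, as predicted in the physics literature,
and scale-free models in their strong-decay regime. We also reach the critical
exponent: for connection probabilities $\beta|x-y|^{-2}$ with $\beta<1$, the
same conclusions hold with decay
\[
  \exp(-|x|^{\theta})\qquad\text{for every }\theta<1-\beta .
\]
The proof uses neither a Wegner estimate nor bounds on the transfer matrices
of the graph.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Long edges affect a quantum particle on the line in two opposite ways. They
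are shortcuts, which favours transport, and they are random scatterers, which
favours localization. Suppose that sites $x,y\in\Z$ are joined with probability
of order $|x-y|^{-s}$. For sparse random matrices of this kind, Cao, Rosso,
Bouchaud and Le~Doussal \cite{CRBL} predicted that all states are localized
when $s>2$ and that extended states appear when $s<2$. Their matrices also have
random amplitudes. Sarkar, Pagni, Enss and Defenu \cite{SPED} recently reported
a localization transition for the model with entries $0$ and $1$, in which the
geometry is the only disorder. Rigorous work on these operators has concerned
the integrated density of states \cite{Schwarzenberger,ASV}. To our knowledge,
the spectral type of the connected long-range percolation graph was not known
for any $s\ge2$.

Existing localization theorems do not cover this model. The results for
decorated lines and random necklaces \cite{AW,HP}, and those of Jiang and Shi
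\cite{JS} for deterministic power-law hopping, average over a continuous random
parameter. No such parameter is available here. Singular disorder on $\Z$ was
treated by Carmona, Klein and Martinelli \cite{CKM}, with later extensions to
heavy tails \cite{Hurtado} and to deterministic long-range hopping \cite{LSZ}.
These arguments use moment bounds on transfer matrices or unique continuation
to obtain a Wegner estimate. On a percolation graph, a finite piece can reflect
a wave completely at special energies. Transfer matrices then have real poles,
eigenfunctions can have finite support, and the integrated density of states
has jumps \cite{CCFST,Veselic,Schwarzenberger}. At $s=2$ there is a further
difficulty: infinitely many edges pass over every point, so the graph is not a
chain of finite pieces.

We prove localization for all $s>2$, and for $s=2$ when the prefactor is less
than one. The geometric input is a nested sequence of intervals, each of which
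can be left only through two long \emph{corridors}. A corridor contains many
small pieces in series that can be resampled independently. Nothing is assumed
about the rest of the graph except a bound on its volume. The main step shows
that an eigenfunction with noticeable mass in a region bounded by corridors has
its energy in a small set determined by that region and its corridors. Disjoint
regions give independent sets with few connected components, and such sets are
unlikely to meet.

Several ingredients have well-known precedents. Excluding two simultaneous
resonances is the principle of multiscale analysis \cite{vDK}, and eliminating
the energy by a complexity bound goes back to Bourgain and Goldstein \cite{BG}.
The resampled pieces form a Schottky family in the sense of \cite{AMS,Gouezel},
and we extract them by a Bernoulli-type decomposition, cf.\ \cite{AGKW}. For
$s>2$, the corridors come from bottlenecks that recur by the ergodic theorem, as
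in the recurrence criterion of B\"aumler, L\"uchtrath and M\"onch \cite{BLM}.
For $s=2$, they come from the local cut points used in \cite{AN,BB}.

\section{Main Results}
\label{sec:main-results}

Let $p=(p_{xy})_{x<y}$ be a random family of numbers in $[0,1]$, indexed by
pairs of integers, whose law is invariant under translations. Given $p$, join
each pair $x<y$ independently with probability $p_{xy}$, and call the resulting
graph $G$. The model is \emph{homogeneous} if $p_{xy}=p(y-x)$ is deterministic.
An edge is \emph{long} if its length is at least two. An edge $\{x,y\}$ with
$x<y$ \emph{passes over} the edge $\{w,w+1\}$ if $x\le w<y$.

\begin{assumption}
\label{ass:model}
There is an integer $\ell\ge2$ such that, almost surely, for all $x\in\Z$,
\[
  p_{x,x+1}=1,\qquad p_{x,x+\ell}>0,\qquad p_{xy}<1\quad\text{for }y\ge x+2 .
\]
\end{assumption}

This assumption is in force throughout. For a homogeneous model, the second
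condition only excludes $G=\Z$, whose spectrum is absolutely continuous. Fix
$\kappa\in\R$ and define
\[
  (Hu)(x)\coloneqq\sum_{y\sim x}\big(u(y)-\kappa u(x)\big)
\]
for finitely supported $u$. The choice $\kappa=0$ gives the adjacency operator,
and $\kappa=1$ gives the Laplacian.

\begin{definition}
\label{def:localized}
Let $\theta\in(0,1]$. The operator $H$ is \emph{localized with exponent
$\theta$} if there is a finite deterministic set $\Sigma\subset\R$ such that the
following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item $H$ is essentially self-adjoint, and $\ell^2(\Z)$ has an orthonormal
basis of eigenfunctions $\psi$, each of which satisfies
$|\psi(y)|\le Ce^{-c|y|^\theta}$ for some $C,c>0$.
\item For every compact $J\subset\R\setminus\Sigma$ there are $c>0$ and
$C_x<\infty$ such that
\[
  \sup_{|\varphi|\le\1_J}\big|\langle\delta_y,\varphi(H)\delta_x\rangle\big|
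  \le C_x\,e^{-c|y|^\theta}\qquad\text{for all }x,y\in\Z,
\]
where the supremum is over Borel functions.
\end{enumerate}
The constants may be random.
\end{definition}

Property (ii) is dynamical localization: it applies to
$\varphi(E)=e^{-\ii tE}\1_J(E)$ uniformly in $t$. In our results, $\Sigma$ is
explicit and depends only on $\kappa$ and $\ell$.

\paragraph{Finitely many edges over a cut.}
Let $\mathsf X$ be the number of edges of $G$ that pass over $\{0,1\}$.

\begin{theorem}[Exponential localization]
\label{thm:finite-cut}
If $\mathsf X<\infty$ almost surely, then $H$ is localized with exponent $1$.
\end{theorem}

A homogeneous model has $\E[\mathsf X]=\sum_n np(n)$, which gives the following.

\begin{corollary}[Long-range percolation with $s>2$]
\label{cor:homogeneous}
If the model is homogeneous and $\sum_n np(n)<\infty$, then $H$ is localized
with exponent $1$. In particular, this holds if $p(n)=O(n^{-s})$ for some $s>2$.
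\end{corollary}

Theorem~\ref{thm:finite-cut} also allows heavy-tailed degrees. In the
weight-dependent random connection model on $\Z$, cf.\ \cite{GLM}, the sites
carry independent weights $u_x$ that are uniform on $(0,1)$, and
\[
  p_{xy}=\rho\big((u_x\wedge u_y)^\gamma(u_x\vee u_y)^\alpha\,|x-y|\big)
  \qquad\text{for }|x-y|\ge2 .
\]
Here $\alpha,\gamma\ge0$, and $\rho\colon(0,\infty)\to(0,1)$ is decreasing with
$\rho(t)\le Ct^{-\delta}$.

\begin{corollary}[Scale-free graphs]
\label{cor:wdrcm}
If $\delta>2$, $\gamma<1-1/\delta$ and $\alpha+\gamma<1$, then $H$ is localized
with exponent $1$.
\end{corollary}

\paragraph{The inverse-square model.}
If $p(n)\sim\beta n^{-2}$ with $\beta>0$, then $\mathsf X=\infty$ almost surely.
Localization nevertheless persists for $\beta<1$.

\begin{theorem}[Localization at $s=2$]
\label{thm:critical}
Suppose that the model is homogeneous and that
\[
  \beta\coloneqq\limsup_{n\to\infty}n^2p(n)<1 .
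\]
Then $H$ is localized with exponent $\theta$ for every $\theta\in(0,1-\beta)$.
\end{theorem}

The value $\beta=1$ is the threshold above which an infinite cluster survives
the independent deletion of a small fraction of the nearest-neighbour edges
\cite{AN,IN}. It is therefore the natural limit of a method based on corridors.
We make no claim for $s=2$ with $\beta\ge1$, or for $s<2$.

\section{Proofs}
\label{sec:proofs}

For non-zero $v,w\in\CC^2$, put $d(v,w)\coloneqq|\det(v,w)|/(|v||w|)$. This is a
metric on the complex projective line, whose points we call \emph{directions}.
For a function $u$ and an edge $g=\{x,x+1\}$, write
$v_g(u)\coloneqq(u(x),u(x+1))$. The restriction of a matrix $M$ to a set $D$ of
sites is $M_D$, and $\|u\|_D^2\coloneqq\sum_{x\in D}|u(x)|^2$. Fix an integer
$K$ with
\begin{equation}
\label{eq:K}
  2K^{-1/2}\le e^{-10}.
\end{equation}

\subsection{Slots and corridors}
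\label{sec:slots}

A \emph{pattern} of length $L$ is a graph on $\{1,\dots,L\}$ containing all
nearest-neighbour edges. Suppose that an interval $S=(a,a+L]$ carries a
translate of a pattern, and that the only edges leaving $S$ are its \emph{end
edges} $g=\{a,a+1\}$ and $g'=\{a+L,a+L+1\}$. Then the pattern determines $H_S$.
For a diagonal matrix $W$, we call $T\in\mathrm{SL}_2(\CC)$ a \emph{transfer
matrix} of the pattern for $H+W$ at $z$ if $v_{g'}(u)=Tv_g(u)$ whenever
$(H+W)u=zu$ on $S$. Concatenating patterns multiplies their transfer matrices.

\begin{lemma}
\label{lem:patterns}
There is a finite set $\Sigma\subset\R$ with the following property. For every
$E_0\in\R\setminus\Sigma$ there are $K$ distinct patterns of a common length
$L$, using only edges of lengths $1$ and $\ell$, numbers $r\in(0,1)$ and
$\sigma\in(0,r^2]$, and directions $s_i,t_i$, $1\le i\le K$, such that
\begin{equation}
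\label{eq:separated}
  d(s_i,s_j)>6r\quad\text{and}\quad d(t_i,t_j)>6r\qquad\text{for }i\ne j .
\end{equation}
Moreover, if $|z-E_0|\le2\sigma$ and $W$ is real and diagonal with
$\|W\|\le\sigma$, then pattern $i$ has a transfer matrix $T$ for $H+W$ at $z$.
It is continuous in $z$ and satisfies
\begin{equation}
\label{eq:contract}
  d(w,t_i)>r\quad\Longrightarrow\quad d(T^{-1}w,s_i)\le r .
\end{equation}
\end{lemma}

\begin{proof}
We concatenate two basic patterns: a single site, and an \emph{arch}, which
consists of $\ell+1$ sites with an extra edge between the first and the last.
Let $H_{\mathrm{arch}}$ be the restriction of $H$ to an arch. Write $a(z)$ and
$b(z)$ for the entries $(1,1)$ and $(1,\ell+1)$ of $(H_{\mathrm{arch}}-z)^{-1}$.
By reflection symmetry, a solution on the arch satisfies
\[
  u(1)=-a\,u(0)-b\,u(\ell+2),\qquad u(\ell+1)=-b\,u(0)-a\,u(\ell+2).
\]
With $\tau=z+2\kappa$, the two transfer matrices for $W=0$ are therefore
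\[
  P=\begin{pmatrix}0&1\\-1&\tau\end{pmatrix},\qquad
  R=\frac1b\begin{pmatrix}a^2-b^2&a\\-a&-1\end{pmatrix}.
\]
The eigenvectors of $P$ are the multiples of $(1,\lambda)$ with
$\lambda+\lambda^{-1}=\tau$. Such a vector is an eigenvector of $R$ only if
$\Delta\coloneqq1+a\tau+a^2-b^2$ vanishes. The first site of the arch has degree
three and has two neighbours in the arch. Hence, as $z\to\infty$,
\[
  \frac1a=-z-3\kappa+\frac2z+O(z^{-2}),\qquad
  b=-\frac1{z^2}+O(z^{-3}),\qquad
  \frac{\Delta}{a}=-\kappa+\frac1z+O(z^{-2}).
\]
Thus none of the rational functions $b$, $\tau$, $\tr R$, $\Delta$ vanishes
identically. Let $\Sigma$ consist of their real zeros and the eigenvalues of
$H_{\mathrm{arch}}$.

Fix $z=E_0\notin\Sigma$. Since $P$ and $R$ have non-zero trace, they have the
same eigenvectors as their squares. So $P^2$ and $R^2$ have no common
eigenvector in $\CC^2$. Let $\mathcal S\subset\mathrm{SL}_2(\R)$ be the semigroup
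generated by $P$ and $R$. It is unbounded, since otherwise its closure would be
a compact group, conjugate to a group of rotations, and would have a common
eigenvector. It also preserves no finite non-empty set of real directions.
Indeed, an invariant set of at most two points is fixed pointwise by $P^2$ and
$R^2$, and a larger finite invariant set would make $\mathcal S$ finite.

Choose $A_n\in\mathcal S$ such that $\|A_n\|\to\infty$ and $A_n/\|A_n\|$
converges. The limit has rank one; let $t$ be its image and $s$ its kernel. The
orbits $\mathcal St$ and $\mathcal S^{-1}s$ are infinite, so there are
$U_i,V_i\in\mathcal S$ for which the $2K$ directions $U_it$ and $V_i^{-1}s$ are
distinct. For large $n$, the matrix $U_iA_nV_i$ is hyperbolic, with expanding
direction $t_i$ close to $U_it$ and contracting direction $s_i$ close to
$V_i^{-1}s$. Fix such an $n$, and then $r$ so that \eqref{eq:separated} holds.
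All high powers of $U_iA_nV_i$ satisfy \eqref{eq:contract} with $r/2$ on the
right. We choose the powers so that the corresponding patterns have equal
length. These patterns are distinct because the $s_i$ are.

Finally, the computation above gives transfer matrices of the basic patterns
for all $(z,W)$ near $(E_0,0)$, and they are continuous in $(z,W)$. Hence
\eqref{eq:contract} holds if $\sigma$ is small enough.
\end{proof}

Fix $E_0\notin\Sigma$ and the objects given by Lemma~\ref{lem:patterns}, and put
$I\coloneqq[E_0-\sigma,E_0+\sigma]$. The intervals $S_a=(a,a+L]$ with
$a\in(L+1)\Z$ are called \emph{boxes}. Given $p$, the law of $G$ inside $S_a$
charges each of the $K$ patterns, by Assumption~\ref{ass:model}. Let
$\varepsilon_a\in(0,1]$ be $K$ times the least of their probabilities. We may
then sample the inside of $S_a$ as follows. With probability $\varepsilon_a$,
the box is \emph{marked} and receives one of the $K$ patterns, chosen uniformly,
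whose index is its \emph{type}. Otherwise it is sampled from the residual law.

Let $\mathcal F$ be generated by $p$, the marks, and the states of all pairs not
contained in a marked box. Given $\mathcal F$, the types are independent and
uniform. A \emph{slot} is a marked box that is left only by its two end edges.
Its left end edge is its \emph{gate}.

A \emph{corridor} with $m$ slots consists of slots $S^1<\dots<S^m$ and the
smallest interval $C$ containing them, subject to the following condition: no
long edge with an endpoint in $C$ passes over an end edge of any $S^j$. Thus
exactly two edges leave $C$, and a path crossing $C$ uses every gate. Edges may
jump over the whole corridor, and the graph between the slots is arbitrary.
Whether given boxes form a corridor is determined by $\mathcal F$.

Both theorems will follow from the next criterion.

\begin{proposition}[Nested corridors]
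\label{prop:criterion}
Let $\theta\in(0,1]$. Suppose that for every $E_0\notin\Sigma$ there are, almost
surely, $\mathcal F$-measurable finite intervals $\Lambda_k\uparrow\Z$, integers
$n_1<n_2<\cdots$, and corridors $C_k^\pm$ with $2n_k$ slots each, such that
\begin{enumerate}[label=(\roman*)]
\item $C_k^-,\Lambda_k,C_k^+$ are consecutive intervals, and only two edges
leave $\Lambda_k$;
\item $\Lambda_{k+1}$ contains $C_k^-\cup\Lambda_k\cup C_k^+$ and the two
adjacent sites;
\item $n_k/k\to\infty$ and $\liminf_k n_k|\Lambda_{k+4}|^{-\theta}>0$.
\end{enumerate}
Then $H$ is localized with exponent $\theta$.
\end{proposition}

\subsection{A finite-volume estimate}
\label{sec:finite-volume}

Let $V$ be a finite interval. A \emph{star} of order $n$ in $V$ consists of a set
$\Omega\subset V$, its \emph{core}, and between one and four disjoint corridors
in $V\setminus\Omega$ with $2n$ slots each, its \emph{arms}. Of the two edges
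leaving an arm, one must lead to $\Omega$ and the other to a site of $V$ outside
the star. No other edges join $\Omega$ to $V\setminus\Omega$.

In this subsection, the only randomness lies in the types of the slots on the
arms, which are independent and uniform. Let $M=H_V+W$, where $W$ is a
deterministic real diagonal matrix with $\|W\|\le\sigma$. We assume that $M$ has
simple spectrum for every choice of the types. Eigenvectors are taken real and
normalized. Constants $C$ depend only on $r$ and $\sigma$.

\begin{proposition}
\label{prop:two-stars}
Consider two disjoint stars of order $n$ in $V$, with cores $\Omega$ and
$\Omega'$, each having at most $e^n$ sites. The probability that $M$ has an
eigenvector $\psi$ with eigenvalue in $I$ such that
\[
  \|\psi\|_\Omega^2\ge e^{-n}\quad\text{and}\quad\|\psi\|_{\Omega'}^2\ge e^{-n}
\]
is at most $Ce^{-4n}$.
\end{proposition}

The bound does not depend on $|V|$. We prove it by comparing the direction of
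$\psi$ at a gate with directions computed from either side of that gate.

\paragraph{Directions computed from one side.}
Let $D\subset V$ be joined to $V\setminus D$ only by a distinguished
nearest-neighbour edge $g=\{x_g,y_g\}$ and at most three other
nearest-neighbour edges $f=\{x_f,y_f\}$, where $x_g,x_f\in D$. Given parameters
$\zeta_f$ with $\Im\zeta_f>0$, and $z$ with $\Im z>0$, let $u\in\CC^D$ be the
unique solution of
\begin{equation}
\label{eq:u}
  (M_D-z)u=\sum_f\zeta_f\,u(x_f)\,\delta_{x_f}-\delta_{x_g}.
\end{equation}
In other words, $Mu=zu$ on $D$, with boundary value $1$ across $g$ and
$-\zeta_fu(x_f)$ across $f$. Let $m(z)$ be the direction of $v_g(u)$, where
$u(y_g)\coloneqq1$. The number $u(x_g)$ is a rational function of $z$ of degree
at most $|D|$. Hence $m$ is represented by two coprime polynomials of degree at
most $|D|$, and we extend it continuously to real $z$.

Fix a finite subset $\mathcal Z$ of the upper half-plane such that, for every
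$(\xi,\eta)\in\R^2$, some $\zeta\in\mathcal Z$ satisfies
\begin{equation}
\label{eq:fit}
  \frac{|\eta+\zeta\xi|^2}{\Im\zeta}\le\frac{r^2}{3}\,(\xi^2+\eta^2).
\end{equation}
Such a set exists by compactness of the unit circle: for small $\epsilon$, strict
inequality holds with $\zeta=-\eta/\xi+\ii\epsilon$ if $\xi\ne0$, and with
$\zeta=\ii/\epsilon$ if $\xi=0$. We say that $\zeta_f\in\mathcal Z$ \emph{fits}
$\psi$ if \eqref{eq:fit} holds for $(\xi,\eta)=(\psi(x_f),\psi(y_f))$. For
$E\in\R$ and $\Im z>0$, put
\[
  h_E(z)\coloneqq\frac{|z-E|^2}{\Im z}\ge|z-E| .
\]
The following estimate is a version of Julia's lemma.

\begin{lemma}
\label{lem:compare}
Let $\psi$ be an eigenvector of $M$ with eigenvalue $E$ and $v_g(\psi)\ne0$.
Suppose that, for every $f$, the parameter $\zeta_f$ fits $\psi$ and
$|v_f(\psi)|\le|v_g(\psi)|$. If $z=E$ or $h_E(z)\le r^2|v_g(\psi)|^2$, then
\[
  d\big(m(z),v_g(\psi)\big)\le r .
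\]
\end{lemma}

\begin{proof}
Let $\Im z>0$ and $\mu=u(x_g)$. Multiplying \eqref{eq:u} by $\bar u$, summing
over $D$ and taking imaginary parts gives
\[
  \Im z\,\|u\|^2+\sum_f\Im\zeta_f\,|u(x_f)|^2=-\Im\mu\le\frac{1+|\mu|^2}{2}.
\]
Multiplying \eqref{eq:u} by $\psi$ instead, and using $M\psi=E\psi$, gives
\[
  \psi(x_g)-\mu\,\psi(y_g)
  =(z-E)\sum_{x\in D}u(x)\psi(x)
  +\sum_fu(x_f)\big(\psi(y_f)+\zeta_f\psi(x_f)\big).
\]
The left-hand side is $\pm\det(v_g(u),v_g(\psi))$. By Cauchy--Schwarz,
\eqref{eq:fit} and $\|\psi\|=1$,
\[
  d\big(m(z),v_g(\psi)\big)^2
  \le\frac{h_E(z)+r^2|v_g(\psi)|^2}{2|v_g(\psi)|^2}.
\]
This proves the claim for $\Im z>0$. For $z=E$, apply it at $E+\ii\epsilon$ and
let $\epsilon\downarrow0$.
\end{proof}

\paragraph{Tests.}
The $n$ slots of an arm closest to the core form its \emph{near half}, and the
others form its \emph{far half}. A \emph{section} of a star is a choice of one
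gate in the near half of each arm. A \emph{test} concerns one half of one arm.
To the gate $g$ of each slot in that half it assigns a set $D$, and hence a
direction $m(z)$. The other boundary edges $f$ and their parameters
$\zeta_f\in\mathcal Z$ are part of the test and are the same for all $n$ slots.
We use three kinds of test.
\begin{itemize}
\item An \emph{inner test} concerns either half of an arm and uses a section.
The set $D$ is the part of the star on the core side of $g$ and of the gates of
the section on the other arms.
\item An \emph{outer test} concerns a far half and uses a section. The set $D$
is the complement in $V$ of the set just described.
\item An \emph{arm test} concerns a near half and uses a gate $f$ in the far
half of the same arm. The set $D$ is the part of the arm between $g$ and $f$.
\end{itemize}
A star has at most $Cn^4$ tests. Its inner tests and arm tests depend only on the
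types in that star.

Consider a slot of type $i$ in a test. Either $D$ contains the left endpoint of
the gate and is disjoint from the slot, or $D$ contains the slot. We call the
slot \emph{exceptional} at $z$ if
\begin{equation}
\label{eq:exceptional}
  d(m(z),s_i)\le3r\ \text{ in the first case},\qquad
  d(m(z),s_i)>r\ \text{ in the second case}.
\end{equation}
The test \emph{fails} at $z$ if at least $n/2$ of its slots are exceptional.

\begin{lemma}
\label{lem:test}
Fix a test and $z$ with $\Im z\ge0$ and $|z-E_0|\le2\sigma$. Conditionally on all
types outside the half concerned, the test fails at $z$ with probability at most
$e^{-10n}$.
\end{lemma}

\begin{proof}
Reveal the $n$ types in the order in which the sets $D$ increase, and let $S$ be
the next slot. If $D$ is disjoint from $S$, then $m(z)$ is already determined. By
\eqref{eq:separated}, at most one type makes $S$ exceptional.

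If $S\subset D$, let $m'(z)$ be the direction computed from $D\setminus S$ at the
right end edge of $S$. It is already determined. For $\Im z>0$, the solution of
\eqref{eq:u} restricts to a multiple of the corresponding solution on
$D\setminus S$. Hence $m(z)=T^{-1}m'(z)$, where $T$ is the transfer matrix of
$S$. This identity extends to real $z$ by continuity. By \eqref{eq:contract},
type $i$ can make $S$ exceptional only if $d(m'(z),t_i)\le r$, which again holds
for at most one $i$.

Each slot is thus exceptional with conditional probability at most $1/K$. A
union bound over the possible sets of exceptional slots bounds the failure
probability by $2^nK^{-n/2}$, and \eqref{eq:K} concludes the proof.
\end{proof}

\paragraph{Test energies.}
Outer tests involve all of $V$. We will evaluate them only at a short list of
complex energies that is determined by the inside of the section.

\begin{lemma}
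\label{lem:energies}
Fix a section of a star with at most $e^n$ sites, and let $Y$ be the part of the
star on the core side of its gates. There is a set $\mathcal T$ of at most
$Ce^{5n}$ points in the upper half-plane, determined by $M_Y$, with the following
property. Let $\psi$ be an eigenvector of $M$ with eigenvalue $E$ that is not
supported in $Y$ and satisfies $\|\psi\|_Y^2\ge e^{-n}$. Let $\omega$ be the
maximum of $|v_f(\psi)|$ over the gates $f$ of the section. Then $\omega>0$, and
some $z\in\mathcal T$ satisfies $h_E(z)\le\sigma\omega^2$.
\end{lemma}

\begin{proof}
Write the gates as $f=\{x_f,y_f\}$ with $x_f\in Y$. Let $\Gamma$ be the matrix
with columns $\delta_{x_f}$, and put $A=M_Y+\ii\Gamma\Gamma^*$. Let
$\mathcal H_0$ be the span of the eigenvectors of $M_Y$ that vanish at every
$x_f$, and let $\mathcal H$ be its orthogonal complement in $\CC^Y$. The space
$\mathcal H$ contains the range of $\Gamma$ and is invariant under $A$ and $A^*$.
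Since $\Im\langle\phi,A\phi\rangle=\|\Gamma^*\phi\|^2$, an eigenvector of $A$
with real eigenvalue lies in $\mathcal H_0$. Hence the eigenvalues $z_j$ of $A$ on
$\mathcal H$ have positive imaginary part. Counted with multiplicity, there are
at most $e^n$ of them.

Each eigenvector spanning $\mathcal H_0$ extends by zero to an eigenvector of
$M$ supported in $Y$. As the spectrum of $M$ is simple, it is orthogonal to
$\psi$. So the restriction $\psi_Y$ lies in $\mathcal H$. The eigenvalue equation
gives
\[
  (A-E)\psi_Y=\Gamma c,\qquad c_f=\ii\psi(x_f)-\psi(y_f),\qquad
  \|c\|^2\le4\omega^2 .
\]
The resolvent $F=(A-E)^{-1}$ on $\mathcal H$ satisfies
$F-F^*=-2\ii F\Gamma\Gamma^*F^*$. Therefore
\[
  e^{-n}\le\|F\Gamma c\|^2
  \le4\omega^2\tr(F\Gamma\Gamma^*F^*)
  =-4\omega^2\Im\tr F
  =4\omega^2\sum_j\frac1{h_E(z_j)} .
\]
It follows that $\omega>0$ and that $h_E(z_j)\le4e^{2n}\omega^2$ for some $j$.

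Let $Q=\lceil8e^{2n}/\sigma\rceil$. For each $z_j=\lambda+\ii w$, put into
$\mathcal T$ the points
\[
  \lambda+\ii Qw\qquad\text{and}\qquad
  \lambda+\frac{(k+\ii)w}{Q},\quad k\in\Z,\ |k|\le Q^2 .
\]
If $|E-\lambda|\ge Qw$, the first point has $h_E\le2|E-\lambda|^2/(Qw)$.
Otherwise one of the remaining points has $h_E\le2w/Q$. In both cases we obtain
$z\in\mathcal T$ with $h_E(z)\le2h_E(z_j)/Q$, which is at most $\sigma\omega^2$
for the index $j$ found above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two-stars}]
Let $\mathcal O$ be the event that no outer test of either star fails at a point
$z$ with $|z-E_0|\le2\sigma$ from the set $\mathcal T$ of its section. The set
$\mathcal T$ does not depend on the types in the far halves. Hence
Lemma~\ref{lem:test} gives
\begin{equation}
\label{eq:outer}
  \P(\mathcal O^{\mathsf c})\le Cn^4e^{5n}e^{-10n}.
\end{equation}
Let $B$ be the set of $E\in I$ at which some inner test or arm test of the first
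star fails. Define $B'$ in the same way for the second star. These two random
sets are independent, and for every fixed $E\in I$,
\begin{equation}
\label{eq:fixed-energy}
  \P(E\in B)+\P(E\in B')\le Cn^4e^{-10n}.
\end{equation}

\emph{Step 1: on $\mathcal O$, an eigenvector $\psi$ as in the statement has its
eigenvalue $E$ in $B\cap B'$.}
By symmetry, it suffices to show that $E\in B$. In the near half of each arm of
the first star, choose a gate $f$ that minimizes $|v_f(\psi)|$. These gates form
a section. Let $\omega$ be the largest of the minima, and consider an arm on
which it is attained. Since $\psi$ does not vanish on $\Omega'$,
Lemma~\ref{lem:energies} applies. Thus $\omega>0$, and some $z\in\mathcal T$
satisfies $h_E(z)\le\sigma\omega^2\le r^2\omega^2$. As $\omega\le1$, we also have
$|z-E_0|\le2\sigma$.

We now choose two tests on one half of this arm, with parameters that fit
$\psi$.
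\begin{itemize}
\item Suppose that some gate $f$ in the far half has $|v_f(\psi)|<\omega$. On the
near half, take the inner test of the section and the arm test using $f$, both
evaluated at $E$.
\item Otherwise, on the far half, take the inner test of the section evaluated
at $E$ and its outer test evaluated at $z$.
\end{itemize}
In either case $|v_g(\psi)|\ge\omega$ at all $n$ gates $g$ of the chosen half,
while $|v_f(\psi)|\le\omega$ at the other boundary edges of both tests. By
Lemma~\ref{lem:compare}, both directions at $g$ are within distance $r$ of
$v_g(\psi)$, and hence within distance $2r$ of each other.

The two tests approach each gate from opposite sides. If a slot were exceptional
for neither test, \eqref{eq:exceptional} would put the two directions more than
$2r$ apart. So every slot is exceptional for at least one test, and one of the
two tests fails. On $\mathcal O$, it is not an outer test. Hence $E\in B$.

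\emph{Step 2: $B$ and $B'$ rarely meet.}
For an inner test or an arm test we have $|D|\le e^n$. Each condition in
\eqref{eq:exceptional} is then a sign condition on a real polynomial in $E$ of
degree at most $2e^n$. There is therefore a set $\mathcal P\subset I$ of at most
$Cn^5e^n$ points, containing the endpoints of $I$ and determined by the first
star, such that $\1_B$ is constant on each component of $I\setminus\mathcal P$.
Define $\mathcal P'$ likewise for the second star.

There are finitely many choices of types. So we can fix a deterministic $\eta>0$
smaller than the distance between any two distinct points that occur in
$\mathcal P\cup\mathcal P'$ for some choice. Every component of
$I\setminus(\mathcal P\cup\mathcal P')$ then contains the point at distance $\eta$
from its left endpoint. Consequently, if $B\cap B'\ne\emptyset$, then $B'$ meets
$\mathcal P\cup(\mathcal P+\eta)$ or $B$ meets
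$\mathcal P'\cup(\mathcal P'+\eta)$. Since $B'$ is independent of $\mathcal P$ and
$B$ is independent of $\mathcal P'$, the bound \eqref{eq:fixed-energy} yields
\[
  \P(B\cap B'\ne\emptyset)\le Cn^9e^{-9n}.
\]
Together with \eqref{eq:outer} and Step~1, this proves the proposition.
\end{proof}

\subsection{From corridors to localization}
\label{sec:criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Deleting the off-diagonal entries of $H$ that correspond to edges leaving the
sets $\Lambda_k$ is a bounded perturbation. What remains is a direct sum of
finite symmetric matrices. Hence $H$ is essentially self-adjoint on finitely
supported functions.

Fix $E_0\notin\Sigma$. Condition on $\mathcal F$ and on the types of all marked
boxes other than the slots of the corridors $C_k^\pm$. By~(iii), there is
$k_0\ge1$ such that
\begin{equation}
\label{eq:volume}
  2^k|\Lambda_{k+4}|\le e^{n_k/4}\qquad\text{for }k\ge k_0 .
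\end{equation}
Put $A_k=\Lambda_{k+3}\setminus\Lambda_{k+2}$. For each $N$, choose a real
diagonal matrix $W_N$ with $\|W_N\|\le\sigma/N$ such that $M_N=H_{\Lambda_N}+W_N$
has simple spectrum for all choices of the types. This is possible because, for
each of the finitely many choices, the discriminant is a non-zero polynomial in
the entries of $W_N$.

Let $k_0\le k\le N-3$. We define two stars of order $n_k$ in $V=\Lambda_N$. The
first has core $\Lambda_k$ and arms $C_k^\pm$. The second has core
\[
  \Omega_k=\Lambda_{k+3}\setminus\big(C_{k+1}^-\cup\Lambda_{k+1}\cup C_{k+1}^+\big)
  \supset A_k .
\]
Its arms are formed by the $2n_k$ slots closest to $\Omega_k$ in each of
$C_{k+1}^\pm$ and, if $k+3<N$, in each of $C_{k+3}^\pm$. The two stars are
disjoint and lie in $\Lambda_{k+4}$. By Proposition~\ref{prop:two-stars}, outside
an event of probability $Ce^{-4n_k}$, every eigenvector of $M_N$ with eigenvalue
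in $I$ satisfies
\begin{equation}
\label{eq:either}
  \min\big(\|\psi\|^2_{\Lambda_k},\|\psi\|^2_{A_k}\big)<e^{-n_k}.
\end{equation}

Suppose that this holds for all indices from $k$ to $N-3$. Every eigenvector
satisfies $\|\psi\|^2_{\Lambda_{k+3}}\ge1/2$, or $\|\psi\|^2_{A_j}\ge2^{-j}$ for
some $k<j\le N-3$. By orthonormality, at most $2|\Lambda_{k+3}|$ eigenvectors
satisfy the first condition, and at most $2^j|A_j|$ satisfy the second for a
given $j$. If the eigenvalue is in $I$, then \eqref{eq:either} bounds
$\|\psi\|_{\Lambda_k}\|\psi\|_{A_k}$ by $e^{-n_k/2}$ in the first case. In the
second case we have $2^{-j}\ge e^{-n_j}$, so \eqref{eq:either} at index $j$ gives
$\|\psi\|_{\Lambda_k}\le\|\psi\|_{\Lambda_j}\le e^{-n_j/2}$. Expanding in
eigenvectors and using \eqref{eq:volume}, we obtain
\[
  q_{k,N}\coloneqq\sup_{|\varphi|\le\1_I}
  \big\|\1_{A_k}\varphi(M_N)\1_{\Lambda_k}\big\|
  \le\sum_{j\ge k}2^j|\Lambda_{j+3}|\,e^{-n_j/2}\le5e^{-n_k/4}.
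\]
Since $q_{k,N}\le1$ always, the conditional expectation of $q_{k,N}$ is at most
$Ce^{-n_k/4}$.

The matrices $M_N$ converge to $H$ on finitely supported functions, and hence in
the strong resolvent sense. So $\varphi(M_N)\to\varphi(H)$ strongly for bounded
continuous $\varphi$. Let $I^\circ$ be the interior of $I$. Approximating Borel
functions by continuous ones in the finitely many spectral measures involved, we
get
\[
  q_k\coloneqq\sup_{|\varphi|\le\1_{I^\circ}}
  \big\|\1_{A_k}\varphi(H)\1_{\Lambda_k}\big\|
  \le\liminf_{N\to\infty}q_{k,N}.
\]
Fatou's lemma, Markov's inequality and Borel--Cantelli now show that, almost
surely, $q_k\le e^{-n_k/5}$ for all large $k$. Fix $x$. For large $k$ we have
$0,x\in\Lambda_k$, and (iii) gives $n_k\ge c|y|^\theta$ for all $y\in A_k$. This
is the bound in Definition~\ref{def:localized}(ii) for the set $I^\circ$.
Countably many such intervals cover $\R\setminus\Sigma$, and finitely many of
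them cover any compact subset. This proves Definition~\ref{def:localized}(ii).

In particular, the orbit $\{e^{-\ii tH}\1_J(H)\delta_x:t\in\R\}$ is relatively
compact for every $x$ and every compact $J\subset\R\setminus\Sigma$. By the RAGE
theorem, $\1_J(H)\delta_x$ lies in the pure point subspace. As $\Sigma$ is finite,
$H$ has pure point spectrum. For $E\notin\Sigma$, the vectors
$\1_{\{E\}}(H)\delta_x$ span a dense subspace of the eigenspace and have the
required decay. Gram--Schmidt orthonormalization preserves this decay.

For $E\in\Sigma$ we use a standard dimension count, cf.\ \cite{LV}. Let
$\mathcal V$ be the space of eigenfunctions for $E$ that are orthogonal to all
finitely supported ones. Suppose that $\psi\in\mathcal V$ vanishes at the four
endpoints of the edges leaving $\Lambda_k$. Then $\1_{\Lambda_k}\psi$ solves the
eigenvalue equation, so it is orthogonal to $\psi$ and must vanish. Hence the
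restriction of $\mathcal V$ to each $\Lambda_k$ has dimension at most four, and
$\dim\mathcal V\le4$. If $\Pi$ is the projection onto $\mathcal V$, then
$\sum_x\E\langle\delta_x,\Pi\delta_x\rangle\le4$. By stationarity the terms of
this sum are equal, so $\mathcal V=\{0\}$ almost surely. The eigenspace for $E$
therefore has an orthonormal basis of finitely supported functions.
\end{proof}

\subsection{Finitely many edges over a cut}
\label{sec:proofs-finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite-cut}]
By the second Borel--Cantelli lemma and stationarity, almost surely
$\sum_{x\le w<y}p_{xy}<\infty$ for every $w$. Fix $E_0\notin\Sigma$. Call a box
\emph{clean} if it is marked and no long edge passes over either of its end
edges. Then, almost surely,
\[
  \P(S_a\text{ is clean}\mid p)=\varepsilon_a\prod(1-p_{xy})>0,
\]
where the product runs over the pairs with $y-x\ge2$ that pass over one of these
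two edges.

By the ergodic theorem, the clean boxes have an asymptotic frequency $\varrho$,
which is the same in both directions. Changing finitely many edges or marks does
not affect $\varrho$. Kolmogorov's zero--one law, applied conditionally on $p$,
gives $\varrho=\E[\varrho\mid p]$. The latter is the ergodic average of the
strictly positive stationary sequence $\P(S_a\text{ is clean}\mid p)$. Hence
$\varrho>0$ almost surely.

Enumerate the clean boxes from left to right as $(S^j)_{j\in\Z}$, with $S^0$ the
first one to the right of the origin. Let $C_k^\pm$ be the corridor with slots
$S^{\pm j}$ for $2^{k+1}\le j<2^{k+2}$, and let $\Lambda_k$ be the interval
between $C_k^-$ and $C_k^+$. Then $n_k=2^k$ and $|\Lambda_k|=O(2^k)$, so
Proposition~\ref{prop:criterion} applies with $\theta=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wdrcm}]
Finiteness of $\mathsf X$ in this regime is known for Poisson vertices
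\cite{BLM}. We verify it on $\Z$. The hypotheses say that
\[
  \nu\coloneqq\max\{0,\ \gamma\delta-1,\ (\alpha+\gamma)\delta-2\}<\delta-2 .
\]
Choose $\eta>0$ with $(1+\eta)\nu<\delta-2$. By Borel--Cantelli, almost surely all
weights in $[-n,n]$ are at least $n^{-1-\eta}$ for all large $n$. For
$y-x=n\ge2$,
\[
  \E\big[p_{xy}\1\{u_x\wedge u_y\ge n^{-1-\eta}\}\big]
  \le Cn^{-\delta}\int_{n^{-1-\eta}}^1\int_s^1s^{-\gamma\delta}t^{-\alpha\delta}
  \,\mathrm dt\,\mathrm ds
  \le Cn^{-\delta+(1+\eta)\nu}(\log n)^2 .
\]
There are $n$ pairs $x\le0<y$ at distance $n$, so these bounds have a finite sum
over all such pairs. Hence $\sum_{x\le0<y}p_{xy}<\infty$, and therefore
$\mathsf X<\infty$, almost surely.
\end{proof}

\subsection{The inverse-square model}
\label{sec:proofs-critical}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Fix $E_0\notin\Sigma$, and choose $\beta'>\beta$ and $\theta'$ with
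$\theta<\theta'<1-\beta'$. For $n\ge2$, put $J(n)=-\log(1-p(n))$. Then
$J(n)\le\beta'n^{-2}$ for large $n$, and so
\begin{equation}
\label{eq:log}
  \sum_{m\vee2\le n<N}(n+L)J(n)\le\beta'\log(N/m)+C
  \qquad\text{for }1\le m\le N .
\end{equation}
In this proof, constants may depend on $p$, $\beta'$ and the patterns.

Let $N=8^i$ with $i$ large. Call a box \emph{$N$-clean} if it is marked and no
edge with length in $[2,N)$ passes over either of its end edges. Let $Z$ count
the $N$-clean boxes whose end edges lie in $[2N,3N]$. At most $n+L$ pairs at
distance $n$ pass over an end edge of a given box. By \eqref{eq:log}, each box is
therefore $N$-clean with the same probability $\pi_N\ge cN^{-\beta'}$, and
$\E[Z]\ge cN^{1-\beta'}$.

A pair that passes over end edges of two distinct boxes $S_a$ and $S_{a'}$ has
length at least $|a-a'|-L\ge|a-a'|/(L+1)$. Using \eqref{eq:log} again, we find for
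$0<|a-a'|\le N$ that
\[
  \P(S_a\text{ and }S_{a'}\text{ are $N$-clean})
  \le C\pi_N^2\Big(\frac{N}{|a-a'|}\Big)^{\beta'} .
\]
Since $\beta'<1$, summation gives $\E[Z^2]\le C\,\E[Z]^2$. By the Paley--Zygmund
inequality, $\P(Z\ge2N^{\theta'})\ge c$ for large $N$.

Let $\mathcal B_i$ be the intersection of the event $\{Z\ge2N^{\theta'}\}$ with
its analogue for $[-3N,-2N]$. These two events are independent, so
$\P(\mathcal B_i)\ge c$. Let $\mathcal A_i$ be the event that no edge of length at
least $N$ has an endpoint in $[-4N,4N]$. Then
\[
  \P(\mathcal A_i)\ge\exp\Big(-2(8N+1)\sum_{n\ge N}J(n)\Big)\ge c .
\]
Neither event involves pairs inside a box, so both are $\mathcal F$-measurable.

The event $\mathcal B_i$ depends only on marks and on pairs of length less than
$N$ within $\{N<|x|<4N\}$. Hence the events $\mathcal B_i$ are independent of each
other and of the whole family $(\mathcal A_j)$. For $i<j$, the covariance of
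$\1_{\mathcal A_i}$ and $\1_{\mathcal A_j}$ is at most the probability that some
pair relevant to both events is an edge, which is $O(8^{i-j})$. Consequently, the
number of large $i\le m$ for which $\mathcal A_i\cap\mathcal B_i$ occurs has
variance $O(m)$. By Chebyshev's inequality along the squares, it differs from its
mean by $o(m)$ almost surely. As $\P(\mathcal A_i\cap\mathcal B_i)\ge c$, the
successive indices $i_1<i_2<\cdots$ at which this event occurs satisfy
$i_{k+1}/i_k\to1$.

Put $N_k=8^{i_k}$ and $n_k=\lfloor N_k^{\theta'}\rfloor$. In each of
$[2N_k,3N_k]$ and $[-3N_k,-2N_k]$, take the first $2n_k$ of the $N_k$-clean boxes
counted above. On $\mathcal A_{i_k}$, no long edge with an endpoint in
$[-4N_k,4N_k]$ passes over an end edge of these boxes. They therefore form
corridors $C_k^\pm$, and only two edges leave the interval $\Lambda_k$ between
them. Condition~(ii) of Proposition~\ref{prop:criterion} holds because
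$N_{k+1}\ge8N_k$. Finally, $n_k$ grows at least exponentially and is eventually
strictly increasing, and
\[
  |\Lambda_{k+4}|\le6N_{k+4}+1=N_k^{1+o(1)} .
\]
Since $\theta<\theta'$, condition~(iii) holds as well. After discarding finitely
many indices, Proposition~\ref{prop:criterion} applies.
\end{proof}

\end{document}
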